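\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Om}{\Omega}
\newcommand{\RRR}{{\mathbb R}}
\newcommand{\ZZZ}{{\mathbb Z}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\BBB}{{\mathcal B}}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{remark}{Remark}

\title{The problem of minimal resistance\\ for hollows of bounded area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertical flow of particles falls on a hollow, the graph of a function $u\le0$ vanishing on the boundary of a domain $\Om\subset\RRR^2$, and each particle is reflected only once. Plakhov proved that the infimum of the resistance $R(u;\Om)=\frac1{|\Om|}\int_\Om(1+|\nabla u|^2)^{-1}dx$ is $1/2$. His functions are discontinuous, and their resistance approaches $1/2$ only logarithmically in the number of pieces.

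We show that the true rate is polynomial. If the surface area of the hollow is at most $A|\Om|$, the infimum of $R-1/2$ lies between two negative powers of $A$. The same holds for polyhedral hollows in terms of the number of faces. In particular, the infimum over continuous piecewise smooth functions is strictly greater than $1/2$.
\end{abstract}

\section{Introduction}

In Newton's model of resistance a body is exposed to a parallel flow of non-interacting particles, which bounce elastically off its surface. Here the flow is vertical and the surface is a hollow in a horizontal plane. Let $\Om\subset\RRR^2$ be a {\it domain}, that is, a bounded connected open set whose boundary has zero area. Let $u:\bar\Om\to\RRR$ be negative in $\Om$, zero on $\partial\Om$, and of class $C^1$ on an open subset of full measure, whose points are called {\it regular}. If no particle hits the graph twice, the normalized resistance is
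$$
R(u;\Om)=\frac1{|\Om|}\int_\Om\frac{dx}{1+|\nabla u(x)|^2}.
$$

The absence of second hits is the {\it single impact condition} (SIC). Extend $u$ by zero to the plane. A particle reflected at a regular point $x$ with $\nabla u(x)\ne0$ leaves in the horizontal direction $e(x)=-\nabla u(x)/|\nabla u(x)|$, and SIC says that
\begin{equation}\label{sic}
u(x+\tau e(x))\le u(x)+\frac{1-|\nabla u(x)|^2}{2|\nabla u(x)|}\,\tau\qquad\text{for all }\tau\ge0 .
\end{equation}
Functions with all these properties are called {\it admissible}. Letting $\tau$ be large in (\ref{sic}) gives $|\nabla u|<1$, hence $R>1/2$.

Comte and Lachand-Robert \cite{CL} asked for the infimum of $R$ and gave an example with $R\approx0.593$. An example with $R\approx0.581$ followed in \cite{comment}. Both are continuous. Plakhov \cite{P} (see also \cite{Prev}) then adapted Besicovitch's construction \cite{Bes} to prove that the infimum is $1/2$ for every $\Om$. Akopyan and Plakhov \cite{AP} treated the other dimensions and the radial case, and Plakhov \cite{P16} solved the analogous problem for bodies of prescribed height.

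The hollows of \cite{P} consist of $2^n$ mirrors and a flat valley, bounded by vertical walls. Their excess resistance $R-1/2$ is between constant multiples of $1/\sqrt n$ and $(\log n)/\sqrt n$, so accuracy $\varepsilon$ takes at least $\exp(c\varepsilon^{-2})$ mirrors. This leaves two questions: whether such complexity is necessary, and whether the walls can be avoided. To treat them together, consider the {\it relative area} of the hollow,
$$
S(u;\Om)=\frac1{|\Om|}\Big(\int_\Om\sqrt{1+|\nabla u|^2}\,dx+|D^su|(\RRR^2)\Big).
$$
Here $D^su$ is the singular part of the distributional gradient, and $S=\infty$ if $u\notin BV(\RRR^2)$. For piecewise smooth $u$ the second term is the area of the vertical walls.
\vspace{2mm}

{\bf Problem.} {\it How close to $1/2$ can $R(u;\Om)$ be if $S(u;\Om)\le A$?}
\vspace{2mm}

Our answer is the following. Throughout, $c$, $C$, $\gamma$ are positive absolute constants.

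\begin{theorem}\label{t1}
For every domain $\Om$ and every $A\ge2$,
$$
c\,A^{-1079}\le\inf\{R(u;\Om):\ u\text{ admissible},\ S(u;\Om)\le A\}-\frac12\le C A^{-\gamma}.
$$
\end{theorem}

The theorem of \cite{P} is the limit $A\to\infty$. At the other end, a Lipschitz admissible function has $S<\sqrt2$, and we obtain a corollary.

\begin{theorem}\label{t2}
There is an absolute constant $c_0>0$ such that $R(u;\Om)\ge1/2+c_0$ for every domain $\Om$ and every Lipschitz admissible $u$, in particular for every continuous piecewise smooth one.
\end{theorem}

Thus the problem has a Lavrentiev gap. We say that $u$ is {\it polyhedral with $N$ faces} if $\bar\Om$ is the union of $N$ convex polygons with disjoint interiors and $u$ is affine in each interior.

\begin{theorem}\label{t3}
Let $\Om$ be a square, and let $R_N$ be the infimum of $R(u;\Om)$ over admissible polyhedral functions with at most $N$ faces. Then
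$$
\frac1{2N}\le R_N-\frac12\le CN^{-\gamma}.
$$
\end{theorem}

\begin{remark}\rm
The exponents are not optimized, and our $\gamma$ is very small. We do not determine the exact exponents, nor the infimum over all domains and Lipschitz functions, which is now known to lie in $(1/2,\,0.582)$.
\end{remark}

\section{Proof of the main results}

For the upper bounds we keep from \cite{P,P16} the idea of focusing the reflected particles in order to save room. The new feature is that the mirrors are placed at many different depths. Particles then fly over deeper mirrors rather than over a flat valley.

For the lower bound we reduce to a Lipschitz surface and descend through the scales. Where the surface is nearly flat, the reflected particles must use many directions. Many unobstructed directions in turn force flatness at the next scale. In the limit this contradicts $|\nabla u|\approx1$. The reduction is a one-sided variant of the usual Lipschitz truncation by maximal functions; see \cite{AFP} for this and for the standard facts on $BV$ used below. The frequency splitting in Proposition \ref{stab} is the high-low method of incidence geometry, which goes back to Roth \cite{Roth}. Its use here was suggested by the work of Cohen, Pohoata and Zakharov \cite{CPZ} on points with lines through them.

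We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$.

\subsection{The construction}

In this subsection points of the plane are written $(t,y)$, and slopes are $dy/dt$. Fix a large $n$ and put
$$
p=\frac12+\frac1{160},\quad \lambda=2p^p(1-p)^{1-p}>1,\quad \eta=4\lambda^{-n/2}<\frac12,
$$
$$
\ell_k=2^{-k}(1-\eta),\quad\delta_k=24^{-k}.
$$

A {\it cell of generation $k$} is a compact convex polygon $P$, possibly degenerate, lying in a strip $a\le t\le a+\ell_k$, together with a {\it gate} $\Gamma$. The gate is a segment of a line $t=b$, where $b=a+2\ell_k$ or $b=a+3\ell_k$. A {\it ray of the cell} is a half-line that starts in $P$ and meets $\Gamma$. We require that

(a) every ray of the cell stays in $P$ as long as $t\le a+\ell_k$;

(b) $|\Gamma|\ge\delta_k\ell_k/2$, and the slopes of the rays lie in an interval of length $7\delta_k$.

The initial cell is $P_0=[0,\ell_0]\times[0,1]$ with the gate $\{2\ell_0\}\times[0,1]$. Its rays have slopes in $[-2,2]$.

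To subdivide a cell, write $\ell=\ell_k$, $\delta=\delta_{k+1}$, $m=a+\ell/2$, $b'=a+3\ell/2$, and let $O$ be the midpoint of $\Gamma$. Choose a shift $\xi\in[0,\delta)$. The lines through $O$ with slopes in $\xi+\delta\ZZZ$ cut the strip $a\le t\le b'$ into wedges. By (b), at most $170$ of them meet $P$.

In such a wedge, bisect the side lying on $t=b'$ into its upper and lower halves $\Gamma^+$ and $\Gamma^-$. Let $\triangle$ be the triangle with base $\Gamma^+$ whose apex is the point of the upper side of the wedge with $t=m$. The closure $V$ of the rest of the wedge is convex. The wedge produces three {\it children}, of which we discard the empty ones:
\begin{itemize}
\item the {\it rear} child $P\cap V\cap\{t\le m\}$, with the gate $\Gamma^-$;
\item the {\it low} child $P\cap V\cap\{t\ge m\}$, with the gate $\Gamma^-$;
\item the {\it raised} child $P\cap\triangle$, with the gate $\Gamma^+$.
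\end{itemize}

\begin{propo}\label{children}
The children are cells of generation $k+1$, and their rays are rays of $P$. For $m\le t\le a+\ell$, a ray of a rear child lies in the low child of the same wedge.
\end{propo}

\begin{proof}
After a shear and a translation in $y$, the wedge is given by $0\le y\le\delta(b-t)$, and $O=(b,0)$. On $P$ we have $b'-t\ge\ell/2$, and also $\ell/2\le b-b'\le3\ell/2$. So a ray of a child has slope in $[-4\delta,3\delta]$ and meets the line $t=b$ within $6\delta\ell\le|\Gamma|/2$ of $O$. It is therefore a ray of $P$, and stays in $P$ for $t\le a+\ell$. By convexity it also stays in $V$, respectively in $\triangle$, for $t\le b'$. This gives (a) and the last claim. Finally, the new gates are in the required positions and have length $\delta(b-b')/2\ge\delta_{k+1}\ell_{k+1}/2$.
\end{proof}

Subdivide $n$ times and call the resulting cells {\it leaves}. There are at most $510^n$ of them. Assign to each cell an interval $J$ of heights, starting with $J(P_0)=[-\eta^2,-\eta^2/2]$. The rear and raised children of $P$ all receive the top part of $J(P)$ of relative length $p$, and the low children receive the rest. Call a leaf $P$ a {\it mirror} if $|J(P)|\ge7\ell_n$.

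\begin{propo}\label{mirrors}
The shifts can be chosen so that the leaves that are not mirrors have total area $O(e^{-cn})$.
\end{propo}

\begin{proof}
Choose all the shifts and a point $x=(t,y)\in P_0$ independently and uniformly. Almost surely $x$ lies in exactly one cell of each generation. Let $n_+$ be the number of steps at which it passes to a rear or a raised child, and let $d_1,d_2,\dots$ be the binary digits of $t/\ell_0$.

The $k$th step leads to a rear child if $d_k=0$. If $d_k=d_{k+1}=1$, then $t\ge a+3\ell/4$, and $\triangle$ occupies the fraction
$$
\frac{t-m}{\ell}\cdot\frac{b-b'}{2(b-t)}\ge\frac1{20}
$$
of the section of the wedge at abscissa $t$. The random shift makes the relative position of $x$ in this section uniform. So, given $x$ and the earlier shifts, the $k$th step contributes to $n_+$ with probability at least $q_k=1-d_k+d_kd_{k+1}/20$.

The mean of $q_k$ is $p+1/160$. Apply the Azuma--Hoeffding inequality to $n_+-\sum q_k$, and again to $\sum q_k$, which changes by at most $2$ when one digit is changed. We get $n_+\ge pn$ outside an event of probability $O(e^{-cn})$. When $n_+\ge pn$, the leaf containing $x$ has
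$$
|J|=\tfrac12\eta^2p^{n_+}(1-p)^{n-n_+}\ge\tfrac12\eta^2(\lambda/2)^n=8\cdot2^{-n},
$$
and so is a mirror. Fubini's theorem gives the required shifts.
\end{proof}

On a leaf $P$ that is not a mirror put $u_P=\min J(P)$. On a mirror put
$$
u_P(x)=\min J(P)+(1-\eta)\max_j\,\langle O-x,e_j\rangle .
$$
Here $e_j$ are the unit vectors pointing towards increasing $t$ whose slopes belong to $\delta_{n+1}\ZZZ$ and are within $\delta_{n+1}$ of the interval in (b). There are at most $171$ of them, and $\langle e_i,e_j\rangle>0$. Since $|O-x|\le3\sqrt5\,\ell_n<7\ell_n$, the values of $u_P$ lie in $J(P)$.

Define $u$ on $\Om=(0,1)^2$ as follows. For $t\le\ell_0$, let $u(x)$ be the minimum of $u_P(x)$ over the leaves containing $x$. For $t>\ell_0$, let $u=-\eta^2$.

Let us check SIC. If $x$ is regular and $\nabla u(x)\neq0$, then $u(x)=u_P(x)$ for a mirror $P$, and $e(x)$ is a vector $e_j$ attaining the maximum. Its slope is within $\delta_{n+1}$ of that of $O-x$. Hence the half-line $x+\tau e(x)$ meets the line of the gate within $3\delta_{n+1}\ell_n$ of $O$. It is thus a ray of $P$, and of all ancestors of $P$.

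The function $u_P$ decreases along this ray. Consider a point of the ray with $t\le\ell_0$ beyond the strip of $P$, and take the last ancestor whose strip contains that point. The next cell in the line of descent to $P$ is a rear child. By Proposition \ref{children} the point lies in a low child of the same ancestor, where $u\le\min J(P)$. Therefore $u\le u(x)$ on the ray until it leaves the square through the side $t=1$. The particle rises with slope at least $\eta$ and has by then travelled a distance at least $\eta$, so its height is non-negative. This proves (\ref{sic}).

The function $u$ has $N\lesssim510^n$ faces. Each has perimeter at most $4$, and $|u|\le1$, so $S(u;\Om)\lesssim510^n$. By Proposition \ref{mirrors}, $R(u;\Om)-1/2\lesssim\eta+e^{-cn}$, which is exponentially small in $n$. This proves the upper bounds of Theorems \ref{t1} and \ref{t3} for a square. (Bounded values of $A$ and $N$ are covered by enlarging $C$.)

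In an arbitrary domain take finitely many disjoint closed squares covering all but an arbitrarily small part of it, and put similar copies of the hollow in them. Let $W$ be the open remainder. On $W$ use a smooth function that is negative in $W$, zero elsewhere, and has gradient at most $1/2$. Particles reflected there rise with slope at least $3/4$, so SIC holds. On the sides of the squares, give $u$ a constant value below all its other values. This proves the upper bound of Theorem \ref{t1}.

For the lower bound of Theorem \ref{t3}, take a face with gradient of length $q>0$, and a line parallel to the gradient that crosses the face along a segment of length $l$. The lower end of the segment has depth at least $ql$. By (\ref{sic}) the line continues in $\Om$ for a further length at least $2q^2l/(1-q^2)$. Integrating over such lines, we see that the relative area $\alpha$ of the face satisfies
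$$
\alpha\le\frac{1-q^2}{1+q^2}=2\Big(\frac1{1+q^2}-\frac12\Big).
$$
This is also true for $q=0$. Summing over the faces gives $R-\frac12\ge\frac12\sum\alpha^2\ge\frac1{2N}$. Theorem \ref{t3} is proved.

\subsection{Reduction to Lipschitz functions}

From now on ``periodic'' means $\ZZZ^2$-periodic, and periodic sets are measured in the unit square. The lower bound of Theorem \ref{t1} rests on the following statement.

\begin{propo}\label{key}
Let $L$ be a sufficiently large power of $2$, and let $s=L^{-1079}$. Let $v$ be a periodic $L$-Lipschitz function. Let $G$ be a periodic measurable set such that at each $x\in G$ the function $v$ is differentiable, $|\nabla v(x)|\ge1/2$, and, with $e(x)=-\nabla v(x)/|\nabla v(x)|$,
$$
v(x+\tau e(x))\le v(x)+s\tau\qquad\text{for all }\tau\ge0 .
$$
Then $|G|<0.99$.
\end{propo}

Let us derive the lower bound from it. Take a power of two $L\in[C_0A,2C_0A]$, where $C_0$ is a large absolute constant. It suffices to rule out an admissible $u$ with $S\le A$ and $R-1/2\le10^{-4}s$.

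Since $(1+q^2)^{-1}-1/2\ge(1-q)/2$ on $[0,1]$, such a function has $|\nabla u|>1-s/2$ on more than $0.999$ of $\Om$. By Vitali's theorem (compare \cite[Proposition 2]{P}), finitely many disjoint similar copies of $\Om$ fill $0.999$ of the unit square. Put similar copies of the hollow in them, extend by zero and then periodically, and call the result $u$ again.

The measure $\mu=|Du|$ has mass at most $A$ per period. The open set $G_0$ of regular points with $|\nabla u|>1-s/2$ has measure at least $0.998$. By (\ref{sic}),
\begin{equation}\label{sic2}
u(x_0+\tau e(x_0))\le u(x_0)+s\tau\qquad(x_0\in G_0,\ \tau\ge0).
\end{equation}
In particular $u$ is bounded below on $G_0$. Define
$$
v(x)=\inf\{u(x_0)+s\tau+L|x-x_0-\tau e(x_0)|:\ x_0\in G_0,\ \tau\ge0\}.
$$
This function is periodic and $L$-Lipschitz, and $v\le u$ on $G_0$. Let $G$ be the set of points of $G_0$ at which $v=u$ and $v$ is differentiable. There $\nabla v=\nabla u$, and the hypotheses of Proposition \ref{key} hold.

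Put $M(x)=\sup_r r^{-2}\mu(B(x,r))$. We claim that $M(x)\gtrsim L$ whenever $x\in G_0$ and $v(x)<u(x)$. The maximal inequality then gives $|G_0\setminus G|\lesssim A/L$, so $|G|\ge0.99$, which is the desired contradiction.

To prove the claim, choose $x_0$ and $\tau$ with $u(x)>z+Ld$, where
$$
z=u(x_0)+s\tau,\quad e=e(x_0),\quad x'=x_0+\tau e,\quad d=|x-x'|.
$$
By (\ref{sic2}), $d>0$. The segments $I_\alpha=\{x'+\alpha e+\beta e^\perp:|\beta|<d\}$, $0<\alpha<d$, lie in $B=B(x,3d)$.

Move $x_0$ slightly in the direction $e^\perp$. Its ray varies continuously, and two distinct lines have at most one common point. So for every $\alpha$ with at most one exception, these rays sweep out a nondegenerate subinterval of $I_\alpha$ on which $u\le z+2d$, by (\ref{sic2}). Hence for almost every $\alpha$,
$$
(L-2)d\le\frac1{2d}\int_{I_\alpha}|u-u(x)|+\operatorname{ess\,Var}_{I_\alpha}u .
$$
Integrate in $\alpha$. The variations contribute at most $\mu(B)\le9d^2M(x)$. Poincar\'e's inequality, summed over the balls $B(x,3d/2^j)$, gives $\int_B|u-u(x)|\lesssim d^3M(x)$. Thus $L-2\lesssim M(x)$, as claimed.

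\subsection{Proof of Proposition \ref{key}}

Suppose that $|G|\ge0.99$. We use the parameters
$$
\kappa=L^{-2},\quad\theta=L^{-6},\quad K=\theta^{-3},\quad w=K^{-20},\quad\Lambda=w^{-3}=L/s .
$$
Put $f(x)=v(nx)/(ns)$, with the integer $n$ so large that the oscillation of $f$ is at most $1$, and rescale $G$ accordingly. Then $f$ is periodic and $\Lambda$-Lipschitz, and for $x\in G$
\begin{equation}\label{f}
|\nabla f(x)|\ge\frac1{2s},\qquad f(x+\tau e(x))\le f(x)+\tau\quad(\tau\ge0).
\end{equation}
Directions are measured by arc length on $S^1$. Oriented lines carry the measure $dp\,de$, where $e$ is the direction and $p$ the signed distance from the origin. Divide $S^1$ into $1/w$ equal arcs, called {\it windows}. A {\it scale} is an integer power of $2$.

We first show that particles reflected at nearly the same height cannot concentrate on few lines.

\begin{propo}\label{flux}
Let $X\subset G$ lie in a square of side $t$.

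(i) If $e(X)$ lies in one window and $\operatorname{osc}_Xf\le4Kt/w$, then $|X|\lesssim Lwt^2$.

(ii) Let $\operatorname{osc}_Xf\le t$. If a set $\BBB$ of oriented lines contains, for each $x\in X$, all lines through $x$ with direction within $1/\Lambda$ of $e(x)$, then $|X|\lesssim Lt|\BBB|$.
\end{propo}

\begin{proof}
Let $1/\Lambda\le\omega\le1/2$. Take a line with direction $e$ and length parameter $\tau$. Let $Y$ be the set of its points $x\in X$ with $e(x)$ within $\omega$ of $e$. By (\ref{f}), $f(x+\tau e)\le f(x)+2\Lambda\omega\tau$ for $x\in Y$ and $\tau\ge0$. So $f-3\Lambda\omega\tau$ is injective on $Y$, and its derivative there is at most $-1/(4s)$. The area formula gives
$$
|Y|\lesssim s(\operatorname{osc}_Xf+\Lambda\omega t).
$$
For (i) take $\omega=2\pi w$ and integrate over the lines of one direction from the window, using $K/w\le\Lambda w$. For (ii) take $\omega=1/\Lambda$ and integrate over $\BBB$, which gives $|X|/\Lambda\lesssim st|\BBB|$.
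\end{proof}

We need two notions for a pair $(y,e)\in\RRR^2\times S^1$. It is {\it $\varepsilon$-free at height $z$ beyond $r$} if
$$
|\{\tau\in(0,t):f(y+\tau e)>z+8t\}|\le\varepsilon t\qquad\text{for all real }t\ge r .
$$
This property survives an increase of $\varepsilon$, $z$ or $r$. The pair is {\it $k$-steady at scale $t$} if
\begin{align}
|\{|\tau|<2t:f(y+\tau e)>f(y)+kt\}|&<\sqrt\theta\,t,\label{s1}\\
|\{|\tau|<t:f(y+\tau e)\ge f(y)-kt\}|&\ge2\sqrt\theta\,t.\label{s2}
\end{align}
The next proposition says that, for most pairs, the one-sided first property implies the two-sided second one.

\begin{propo}\label{oned}
There is a periodic set $\EEE_1\subset\RRR^2\times S^1$ with $|\EEE_1|\lesssim\sqrt\theta\log\Lambda$ and the following property. If $(y,e)\notin\EEE_1$ is $\theta$-free at height $z$ beyond $r>0$, then

(i) $f(y)\le z+Kr$;

(ii) if also $z\le f(y)+Kr$, then $(y,e)$ is $K$-steady at all scales $t\ge Kr$.
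\end{propo}

\begin{proof}
We work on one oriented line, identified with $\RRR$, and let $F$ be the restriction of $f$ to it. By Fubini's theorem it suffices to estimate the exceptional set in each unit interval.

{\it Step 1.} Let $7\theta\le a\le1/8$. Call $y$ an {\it $a$-spike} if, for some scale $t$, it is $3\theta$-free at height $F(y)+t$ beyond $t$ and
$$
|\{|\tau|<t:F(y+\tau)\ge F(y)-100t\}|<at .
$$
Necessarily $t<1$. We show that the $a$-spikes have measure $O(a\log\Lambda)$.

Put $g(y)=F(y)-40y$. Let $b(y)$ be the supremum of those $r$ for which
\begin{equation}\label{block}
|\{\tau\in(0,r):g(y+\tau)>g(y)\}|\ge2ar .
\end{equation}
Fix $t$ and an interval of length $t/2$ in which the set $Y$ of $a$-spikes of scale $t$ is nonempty. Choose $y_0\in Y$ with $g(y_0)\le\inf_Yg+t$, and put
$$
U=\{y\in(y_0-t,y_0+t):g(y)>g(y_0)-3t\}.
$$
Then $|U|<at$, and $U$ contains the $(t/\Lambda)$-neighborhood of $Y$.

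Apply the rising sun lemma to $y\mapsto|U\cap(-\infty,y)|-2ay$. It covers $U$ by disjoint intervals $(\alpha,\beta)$ such that $U$ has density exactly $2a$ in $(\alpha,\beta)$, and at least $2a$ in $(y,\beta)$ for each $y\in(\alpha,\beta)$. Keep the intervals that meet $Y$. Their lengths are between $2t/\Lambda$ and $t/2$, so they lie in $(y_0-t,y_0+t)$. Let $Z$ be the union of their left halves with $U$ removed. Then $|Y|\le8a|Z|$. Each $y\in Z$ satisfies (\ref{block}) with $r=\beta-y$, so $b(y)\ge t/\Lambda$.

On the other hand, let $y\in Z$, $\rho\ge\Lambda t$ and $\tau\in[\rho/2,\rho]$. Then $y+\tau\in(y_0,y_0+2\rho)$, and $g(y+\tau)>g(y)$ implies
$$
F(y+\tau)>F(y_0)-\Lambda t+20\rho\ge F(y_0)+t+16\rho .
$$
By the freeness of $y_0$, such $\tau$ have measure at most $6\theta\rho$. Summing over $\rho=r,r/2,\dots$ bounds the left side of (\ref{block}) by $12\theta r+\Lambda t$. This is less than $2ar$ if $r\ge\Lambda^2t$.

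Thus $t/\Lambda\le b\le\Lambda^2t$ on $Z$, so a point can belong to the sets $Z$ for only $O(\log\Lambda)$ scales. For each $t$, cut the line into intervals of length $t/2$; the corresponding sets $Z$ have bounded overlap. Summing $|Y|\le8a|Z|$ completes the step.

{\it Step 2.} Call $y$ {\it exposed} if, for some $r>0$, it is $3\theta$-free at height $F(y)-r/\theta$ beyond $r$. Since $\operatorname{osc}F\le1$, this forces $r\le2\theta$. We show that the exposed points have measure $O(\theta\log\Lambda)$.

By Step 1 we may discard the $13\theta$-spikes. By Vitali's lemma it then suffices to prove $\sum r_i\lesssim\theta$ for any of the remaining exposed points $y_1<\dots<y_m$ of a unit interval such that the intervals $(y_i-2r_i,y_i+2r_i)$ are disjoint.

Put $d=y_{i+1}-y_i$ and take a scale $t\in(d/2,d]$. Then $t\ge r_{i+1}$. As $y_{i+1}$ is not a $13\theta$-spike, $F\ge F(y_{i+1})-100d$ on a subset of $(y_i,y_i+2d)$ of measure greater than $6\theta d$. As $y_i$ is exposed, $F\le F(y_i)-r_i/\theta+16d$ somewhere in this subset. Therefore
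$$
r_i/\theta\le F(y_i)-F(y_{i+1})+116(y_{i+1}-y_i).
$$
Summing over $i<m$ and using $r_m\le2\theta$ gives the bound.

{\it Step 3.} Let the exceptional set consist of the exposed points, the $2\sqrt\theta$-spikes, and the centers of intervals of length at most $1$ in which the exposed points have density at least $\sqrt\theta/4$. By Steps 1 and 2 and the maximal inequality, it has measure $O(\sqrt\theta\log\Lambda)$.

Claim (i) holds because $y$ is not exposed. In (ii), $y$ is $\theta$-free at height $F(y)+t$ beyond $t$. It is not a $2\sqrt\theta$-spike, so (\ref{s2}) holds with $k=K$.

Now let $|y'-y|<2t$ and $F(y')>F(y)+Kt$, which forces $Kt<1$. With $r'=2t/\theta$ we have $F(y')-r'/\theta\ge F(y)+17t$. For $t'\ge r'$, the points of $(y',y'+t')$ where
$$
F>F(y)+17t+8t'=F(y)+t+8(t'+2t)
$$
have measure at most $2t+\theta(t'+2t)\le3\theta t'$. So every such $y'$ is exposed, and (\ref{s1}) follows from the choice of the exceptional set.
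\end{proof}

Call a point $x$ {\it calm at scale $t$} if there is a set $D$ of directions, $|D|\ge\kappa$, such that for each $e\in D$ the pair $(x,e)$ is $K$-steady at all scales $\ge2Kt$. Such a point is also calm at all larger scales, and every point is calm at scale $1$. A dyadic square $Q\subset[0,1)^2$ of side $t_Q$ is {\it calm} if it contains a point that is calm at scale $t_Q$.

\begin{propo}\label{struct}
Let $Q$ be a calm square of side $t$.

(i) The values of $f$ at the points of $Q$ that are calm at scale $t$ can be covered by $K^3$ intervals of the form $(z-t,z]$.

(ii) There are a subset $U_Q$ of the concentric square $3Q$ and an $O(K/\kappa)$-Lipschitz function $g_Q$ such that $|f-g_Q|\le\theta^2t$ on $3Q\setminus U_Q$. They can be chosen so that the sum of $|U_Q|$ over all calm squares is $O(K)$.
\end{propo}

\begin{proof}
Let $x\in Q$ be calm at scale $t$, with the set of directions $D$.

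(i) Put $t'=2Kt$. By (\ref{s1}) and (\ref{s2}), for each $e\in D$ we have $|f(x+\tau e)-f(x)|\le Kt'$ on a set of $\tau\in(-t',t')$ of measure at least $\sqrt\theta\,t'$. By polar coordinates, $|f-f(x)|\le Kt'$ on a subset of $B(x,t')$ of area $\gtrsim\kappa\theta t'^2$. For values $f(x)$ that are $3Kt'$ apart, these subsets are disjoint. So $O(K^2/(\kappa\theta))$ intervals suffice, and this is less than $K^3$.

(ii) Let $\nu(y,e)$ be the largest scale at which $(y,e)$ is not $2K$-steady, or $0$ if there is none. Put $B=B(x,C_1t/\kappa)$, with $C_1$ a large absolute constant. For $y\in B$, the increments $f(y+\tau e)-f(y)$ and $f(x+\tau e)-f(x)$ differ by at most $2\Lambda|y-x|\le\Lambda^2t$. Hence $\nu\le\Lambda^2t$ on $B\times D$. Put
$$
m_Q=|\{(y,e)\in B\times S^1:\ t/\Lambda\le\nu(y,e)\le\Lambda^2t\}|.
$$
A pair is counted at $O(\log\Lambda)$ scales, and $O(\kappa^{-2})$ times at each. So $\sum_Qm_Q\lesssim\kappa^{-2}\log\Lambda$.

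Let $V_e=\{y\in B:\nu(y,e)\ge t/\Lambda\}$. The directions $e\in D$ with $|V_e|\le2m_Q/\kappa$ have measure at least $\kappa/2$. Choose two of them with $|\det(e_1,e_2)|\gtrsim\kappa$, and put $V=V_{e_1}\cup V_{e_2}$. If $y,y'\in B\setminus V$ lie on a line parallel to $e_1$ or $e_2$, then
\begin{equation}\label{lip}
|f(y)-f(y')|\lesssim K(|y-y'|+t/\Lambda).
\end{equation}
Indeed, use (\ref{s1}) for one point and (\ref{s2}) for the other, at the least scale $\ge\max(|y-y'|,t/\Lambda)$.

Let $U_Q$ consist of the points of $3Q$ that lie in $V$ or at which the one-dimensional maximal function of $1_V$ in the direction $e_1$ exceeds $1/10$. Then $|U_Q|\lesssim m_Q/\kappa$, so $\sum|U_Q|\lesssim\kappa^{-3}\log\Lambda\lesssim K$.

For distinct $y,y'\in3Q\setminus U_Q$ write $y'-y=a_1e_1+a_2e_2$, where $|a_i|\le r=C|y-y'|/\kappa$. The values $a\in(-r,r)$ for which $y+ae_1$ or $y'+(a-a_1)e_1$ lies in $V$ have measure at most $6r/10$. Take any other $a\in(-r,r)$. The path from $y$ to $y'$ through these two points lies in $B$, and (\ref{lip}) applies to its three segments. Hence
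$$
|f(y)-f(y')|\le CK(|y-y'|/\kappa+t/\Lambda).
$$
Now take $g_Q(y)=\inf\{f(y')+CK|y-y'|/\kappa:\ y'\in3Q\setminus U_Q\}$, or $g_Q=0$ if $U_Q=3Q$.
\end{proof}

Next we show that most lines close to the path of a particle are almost unobstructed.

\begin{propo}\label{stab}
To each calm square $Q$ one can assign a set $\BBB_Q$ of oriented lines so that $\sum_Qt_Q|\BBB_Q|\lesssim K^{-5}$ and the following holds with $t=t_Q$. Let $x\in G\cap Q$ be calm at scale $t$, and let $y\in Q$, $|y-x|\le2wt$. Let $e_0$ be within $1/\Lambda$ of $e(x)$, and let $e$ be in the window of $e(x)$. If neither of the lines $x+\RRR e_0$, $y+\RRR e$ belongs to $\BBB_Q$, then
$$
|\{\tau\in(0,t):f(y+\tau e)>f(x)+4t\}|\le\theta t/2 .
$$
\end{propo}

\begin{proof}
Write $Th(y,e)=\frac1t\int_0^th(y+\tau e)\,d\tau$. Fix one of the intervals $(z-t,z]$ of Proposition \ref{struct}(i). Let $\zeta$ equal $0$ on $(-\infty,2]$, equal $1$ on $[3,\infty)$, and be linear in between. Put
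$$
\varphi=\zeta\Big(\frac{f-z}t\Big),\qquad\varphi_0=\zeta\Big(\frac{g_Q-z}t\Big),\qquad\psi=(\varphi-\varphi_0)1_{U_Q}.
$$
Let $\psi_1$ be the average of $\psi$ over discs of radius $\sqrt w\,t$, and let $\psi_2=\psi-\psi_1$. On $3Q$ we have $\varphi=\varphi_0+\psi_1+\psi_2+O(\theta^2)$. The function $\varphi_0+\psi_1$ is $O(1/(\sqrt w\,t))$-Lipschitz, because $K/\kappa\le1/\sqrt w$.

For fixed $e$, the operator $T$ is a Fourier multiplier of size $O(\min(1,|t\langle\xi,e\rangle|^{-1}))$. The integral of its square over $e$ is $O(1/(t|\xi|))$. Moreover $|\hat\psi_2(\xi)|^2\lesssim\sqrt w\,t|\xi|\,|\hat\psi(\xi)|^2$. By Plancherel's theorem,
$$
\iint|T\psi_2(y,e)|^2\,dy\,de\lesssim\sqrt w\,|U_Q| .
$$
Call an oriented line with direction $e$ bad if $|T\psi_2(\cdot,e)|>\theta/8$ somewhere on it. Along the line this function is $(4/t)$-Lipschitz, so the integral of its square over a bad line is $\gtrsim\theta^3t=t/K$. Let $\BBB_Q$ be the union of the bad lines over the $K^3$ values of $z$. Then $t|\BBB_Q|\lesssim K^4\sqrt w\,|U_Q|$, and the sum over $Q$ is $O(K^5\sqrt w)=O(K^{-5})$.

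Now take $z$ with $f(x)\in(z-t,z]$. By (\ref{f}), $f(x+\tau e_0)\le f(x)+2\tau$, so $T\varphi(x,e_0)=0$. For $0\le\tau\le t$, the points $x+\tau e_0$ and $y+\tau e$ lie in $3Q$ and are $O(wt)$ apart. Therefore
$$
T\varphi(y,e)\le\theta/4+O(\sqrt w+\theta^2)\le\theta/2 .
$$
It remains to note that $\varphi=1$ where $f>f(x)+4t$.
\end{proof}

We now remove some exceptional sets. Let $\EEE$ be the union of $\EEE_1$ and the set of pairs $(y,e)$ such that $y\in Q$ and $y+\RRR e\in\BBB_Q$ for some calm $Q$. By Propositions \ref{oned} and \ref{stab},
$$
|\EEE|\lesssim L^{-3}\log L .
$$

A {\it small square} is a dyadic square $q\subset[0,1)^2$ of side $t_q\le w$. Put $r_q=t_q/w$, and let $z_q$ be a median of $f$ on $q$. Let $z_q'$ be the median chosen for the parent of $q$, or $z_q$ itself if $t_q=w$. Call $q$ {\it heavy} for a window $I$ if $\EEE$ occupies at least a quarter of $q\times I$. We remove three subsets from $G$.

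\begin{itemize}
\item $X_1$ consists of the points $x\in G\cap q$ with $e(x)\in I$ and $|f(x)-z'_q|\le2Kr_q$, where $I$ is any window and $q$ is a maximal heavy square for $I$. For each $I$ these squares are disjoint. By Proposition \ref{flux}(i), $|X_1|\lesssim\sum_{I,q}Lw|q|\lesssim L|\EEE|$.

\item $X_2$ consists of the points $x\in G$ for which there is a dyadic square $Q\ni x$ such that $x$ is calm at scale $t_Q$ and $\BBB_Q$ contains all lines through $x$ with direction within $1/\Lambda$ of $e(x)$. By Propositions \ref{flux}(ii) and \ref{struct}(i), $|X_2|\lesssim K^3L\sum t_Q|\BBB_Q|\lesssim LK^{-2}$.

\item $X_3$ consists of the points $x\in G$ with $|\{e:(x,e)\in\EEE\}|>\kappa$. Here $|X_3|\le|\EEE|/\kappa\lesssim L^{-1}\log L$.
\end{itemize}

For large $L$, the remaining set $G^*$ has measure at least $0.98$. By the dyadic maximal inequality there is a point $x_*\in G$ such that $G^*$ has density at least $0.9$ in every dyadic square containing $x_*$. We prove by induction that each small square $q\ni x_*$ has the following property:
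\begin{equation}\label{ind}
\text{every }x\in G^*\cap q\text{ is calm at scale }r_q\text{ and satisfies }|f(x)-z_q'|\le2Kr_q .
\end{equation}
For $t_q=w$ this holds because $r_q=1$ and $\operatorname{osc}f\le1$. Suppose it holds for $q$ and all larger small squares containing $x_*$, and write $r=r_q$.

Take $x\in G^*\cap q$, and let $I$ be the window of $e(x)$. Since $x\notin X_2$, Proposition \ref{stab} applies to each $(y,e)\in(q\times I)\setminus\EEE$ in every dyadic square $Q\supset q$ with $r\le t_Q\le1$. At scales above $1$ its conclusion is trivial. Rounding a real $t\ge r$ up to a scale, we find that
\begin{equation}\label{free}
\text{every }(y,e)\in(q\times I)\setminus\EEE\text{ is $\theta$-free at height }f(x)\text{ beyond }r .
\end{equation}

The square $q$ is not heavy for $I$. Otherwise (\ref{ind}), applied to the maximal heavy square containing $q$, would give $x\in X_1$. So by (\ref{free}) and Proposition \ref{oned}(i), $f\le f(x)+Kr$ on more than half of $q$. Hence
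\begin{equation}\label{low}
z_q\le f(x)+Kr\qquad\text{for all }x\in G^*\cap q .
\end{equation}

Next consider the points $x\in G^*\cap q$ with $f(x)\le z_q$. They have area at least $0.4|q|$. By (\ref{ind}) and Proposition \ref{flux}(i), each window accounts for an area $O(Lw|q|)$ of them. So the union of their windows has length at least $c/L\ge2\kappa$.

Let $y\in G^*\cap q$. Since $y\notin X_3$, the directions $e$ in this union with $(y,e)\notin\EEE$ have measure at least $\kappa$. By (\ref{free}), each such pair $(y,e)$ is $\theta$-free at height $z_q$ beyond $r$. Proposition \ref{oned} and (\ref{low}) now show that $|f(y)-z_q|\le Kr$ and that these pairs are $K$-steady at all scales $\ge Kr$. In particular $y$ is calm at scale $r/2$. This is (\ref{ind}) for the children of $q$, and the induction is complete.

Thus, for arbitrarily small squares $q\ni x_*$, the values of $f$ on nine tenths of $q$ lie in an interval of length $4Kt_q/w$. But $f$ is differentiable at $x_*$, with $|\nabla f(x_*)|\ge1/(2s)$. So as $t_q\to0$, the relative area of any such subset of $q$ is at most $CsK/w+o(1)$. Since $sK/w=KLw^2$ is small for large $L$, we have a contradiction. Proposition \ref{key} is proved, and with it Theorems \ref{t1} and \ref{t2}.

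\end{document}
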